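\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}}

\title{Short proofs for the boundary dynamics of hyperbolic\\ and simply parabolic Baker domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jov\'e proved that the boundary map of a simply connected Baker domain of hyperbolic or simply parabolic type is neither ergodic nor recurrent for harmonic measure. We obtain both conclusions from one observation: a solution of Abel's equation in the domain induces a solution on the boundary which is at most two-valued. We also give short proofs of her theorems on the existence of non-Carath\'eodory points, periodic points and prescribed orbits on the boundary. Her statement on the density of periodic points is recovered only under a different hypothesis.
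\end{abstract}

\section{Introduction}

Let $f$ be a function in class $\mathbb{K}$, that is, meromorphic on $\Omega(f)=\widehat{\C}\smallsetminus E(f)$, where $E(f)$ is a compact countable set of essential singularities. The class contains all transcendental entire and meromorphic maps; see \cite{BDH} for its Fatou--Julia theory. A {\em Baker domain} is an invariant Fatou component $U$ on which the iterates tend to a point of $E(f)$, which we place at $\infty$. We always assume that $U$ is simply connected. A Riemann map $\varphi\colon\D\to U$ then conjugates $f|_U$ to the {\em associated inner function}
\[g=\varphi^{-1}\circ f\circ\varphi,\]
whose iterates converge to its Denjoy--Wolff point $p\in\partial\D$. Following Cowen \cite{Cowen}, $U$ is {\em hyperbolic}, {\em simply parabolic} or {\em doubly parabolic}, according to the M\"obius map which models this convergence.

The ergodic theory of inner functions goes back to \cite{Aaronson,DM}, and it was applied to escaping points on the boundaries of Baker domains in \cite{RS,BFJK}. A systematic study of the first two types was made by Jov\'e \cite{Jove}. Our main aim is a short proof of her Theorem A, which is the first assertion below.

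\begin{thmA}{\bf (Non-ergodicity and non-recurrence)}
Let $U$ be a simply connected Baker domain of $f\in\mathbb{K}$, of hyperbolic or simply parabolic type. Then $f|_{\partial U}$ is neither ergodic nor recurrent for the harmonic measure $\omega_U$.

In fact, $\partial U$ contains completely invariant Borel sets of arbitrarily small positive measure, and Borel sets of measure arbitrarily close to $1$ which no orbit visits infinitely often.
\end{thmA}

The difficulty is that the radial extension of $\varphi$ need not be injective, so invariant sets in $\partial\D$ may merge in $\partial U$. The proof in \cite{Jove} starts from the theorems of Doering and Ma\~n\'e \cite{DM} on the circle, uses that a certain semiconjugacy is inner \cite{Ferreira}, and transfers the two properties by two separate case distinctions. We need none of this, and never iterate on the circle. We take a holomorphic solution of $h\circ f=h+1$ in $U$ and attach to each boundary point the limits of $h$ along its accesses. Apart from countably many points there are at most two such limits, and $f$ translates them by $1$. Both conclusions follow at once. The idea of obtaining invariant sets from a semiconjugacy is taken from \cite{DM}, and the use of the bound on the number of accesses from \cite{Jove}.

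The other theorems of \cite{Jove} concern {\em non-univalent} Baker domains, on which $f$ is not injective. They involve the Julia set $\J(g)\subset\partial\D$ and the {\em postsingular set} $P(f)$, the closure of the union of the forward orbits of the singular values. The {\em Carath\'eodory set} consists of those $x\in\partial U$ such that, for each crosscut neighbourhood $N$ of $p$, we have $f^k(x)\in\overline{\varphi(N)}$ for all large $k$. The next two results are Theorem B and Theorem D(a),(b) of \cite{Jove}, with the restriction on the type of $U$ removed.

\begin{thmB}{\bf (Non-Carath\'eodory points)}
Let $U$ be a non-univalent Baker domain of an entire function $f$. Suppose that $\varphi(N)\cap P(f)=\emptyset$ for some crosscut neighbourhood $N$ of a point $\xi\in\J(g)$. Then uncountably many accessible points of $\partial U$ lie outside the Carath\'eodory set.
\end{thmB}

\begin{thmC}{\bf (Periodic points and prescribed orbits)}
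Let $U$ be a non-univalent simply connected Baker domain of $f\in\mathbb{K}$. Suppose that $\overline{\varphi(N)}\cap P(f)=\emptyset$ for some crosscut neighbourhood $N$ of a point $\xi\in\J(g)$.
\begin{enumerate}[label={\em(\alph*)}]
\item There are infinitely many accessible repelling periodic points in $\partial U$. If $N'$ is a crosscut neighbourhood of any point of $\J(g)$, then $\overline{\varphi(N')}$ contains one of them.
\item Given crosscut neighbourhoods $N_1,N_2,\dots$ of points of $\J(g)$, there are an accessible point $x\in\partial U$ and times $n_k\to\infty$ with $f^{n_k}(x)\in\overline{\varphi(N_k)}$. If $f|_U$ has infinite degree, $x$ can be chosen {\em bungee}: its orbit accumulates both in $\Omega(f)$ and on $E(f)$.
\end{enumerate}
\end{thmC}

Three ingredients are borrowed. As in \cite{Jove}, which follows Stallard \cite{Stallard}, two inverse branches generate a Cantor set, and Beurling's theorem is applied to it. Accesses are built by chaining pulled-back arcs, as in the coding trees of Przytycki and Zdunik \cite{PZ}. The simplification is to notice that the points of the Cantor set are {\em conical}: inverse branches converge to them non-tangentially. Montel's theorem then yields contractions of one fixed disk in the dynamical plane. This replaces the hyperbolic expansion, the Lebesgue density argument, the control of Stolz angles along inverse branches and the induction on scales in \cite{Jove}.

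Finally, Theorem D(c) of \cite{Jove} adds the hypotheses $\J(g)=\partial\D$ and $\omega_U(P(f))=0$. It asserts that periodic points are then dense in $\partial U$ and that, in infinite degree, some accessible point has a dense orbit. {\em We do not prove this under those hypotheses}, and we could not validate the published argument (Remark \ref{rem-gap}). We prove the following instead. Let $\J_U$ be the set of $y\in\partial U$ such that $\bigcup_n f^n(V\cap U)$ is dense in $U$ for every neighbourhood $V$ of $y$.

\begin{propD}{\bf (Density)}
In the setting of Theorem C, every point of $\J_U$ is a limit of accessible periodic points of $\partial U$, and the orbit of some accessible point of $\partial U$ accumulates on all of $\J_U$. Moreover, $\J_U=\partial U$ if $U$ is completely invariant, or if $\J(g)=\partial\D$ and $\varphi$ extends continuously to $\overline{\D}$.
\end{propD}

This covers $f(z)=2z-3+e^z$ \cite[Ex.~3.6]{Bargmann}, the example given in \cite{Jove} for Theorem D(c), whose Baker domain is completely invariant.

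\medskip\noindent{\bf Notation.} In the dynamical plane, closures and boundaries are taken in $\Omega(f)$. We write $u^*$ for the radial limit of a function $u$ on $\D$, and $\lambda$ for normalized Lebesgue measure on $\partial\D$. Thus $\omega_U$ is the image of $\lambda$ under $\varphi^*$. A {\em crosscut neighbourhood} of $\zeta\in\partial\D$ is a side of a crosscut of $\D$ that contains all points of $\D$ near $\zeta$. The upper half-plane is $\Hh$. For a disk $D$, we let $2D$ be the concentric disk of twice the radius, and $D^+=D\cap\Hh$.

\section{Inner functions and the Riemann map}

We state here the known results that we use. Theorem A needs only the first three. The first one is contained in the definition of the two types.

\begin{thm}{\bf (Cowen's model, {\normalfont\cite{Cowen}})}\label{thm-cowen}
If $U$ is hyperbolic or simply parabolic, there is a holomorphic map $\psi\colon U\to\Hh$ with $\psi\circ f=a\psi$ for some $a>1$, or with $\psi\circ f=\psi\pm1$, respectively.
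\end{thm}

\begin{thm}{\bf (Fatou, Riesz, Lindel\"of, {\normalfont\cite[Chaps.~1, 4]{Pom}})}\label{thm-fatou}
Let $u$ be a non-constant holomorphic map from $\D$ to a half-plane. Then $u^*$ exists and is finite almost everywhere, and takes each value on a null set. If $u\to c$ along a curve landing at $\zeta\in\partial\D$, then $u^*(\zeta)=c$.
\end{thm}

\begin{thm}{\bf (Boundary values of $\varphi$, {\normalfont\cite[Sect.~2.5, Corol.~2.19, Thm.~9.19]{Pom}})}\label{thm-riemann}
\begin{enumerate}[label={\em(\alph*)}]
\item If a curve in $U$ lands at $x\in\partial U$, its preimage lands at a point $\zeta\in\partial\D$ with $\varphi^*(\zeta)=x$.
\item Only countably many points have three or more preimages under $\varphi^*$.
\item {\em (Beurling)} Let $Q\subset\widehat{\C}$ be countable. Outside a set of logarithmic capacity zero, $\varphi$ has an angular limit, and this limit is not in $Q$. In particular, $\omega_U(Q)=0$.
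\end{enumerate}
\end{thm}

The usual form of (c) gives a finite angular limit; apply it also to $1/(\varphi-q)$ for $q\in Q\smallsetminus U$.

A {\em singularity} of an inner function is a point of $\partial\D$ across which it has no analytic continuation. An inner function of infinite degree has at least one. The iterates of $g$ are inner, and $\J(g)$ is the set of points having no neighbourhood to which they all extend as a normal family.

\begin{thm}{\bf (Values near a singularity, {\normalfont\cite[Thm.~II.6.6]{Garnett}})}\label{thm-frostman}
In every neighbourhood of a singularity, an inner function takes each value in $\D$ infinitely often, with the exception of a set of values of capacity zero.
\end{thm}

\begin{thm}{\bf (The set $\J(g)$, {\normalfont\cite[Lemmas 8, 13]{BD}, \cite[Thm.~2.34]{Bargmann}})}\label{thm-julia}
If $U$ is non-univalent, then $\J(g)$ is perfect. If moreover $f$ is entire, then $\J(g)$ lies in the closure of $\Theta=\{\zeta\colon\varphi^*(\zeta)=\infty\}$.
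\end{thm}

\section{Abel's equation on the boundary. Proof of Theorem A}

Ergodicity requires that every Borel set $A$ with $f^{-1}(A)=A$ have measure $0$ or $1$. Recurrence requires that almost every point of any Borel set return to it infinitely often. It therefore suffices to prove the second assertion of the theorem.

\begin{proof}[Proof of Theorem A]
With $\psi$ as in Theorem \ref{thm-cowen}, put $h=\log\psi/\log a$ or $h=\pm\psi$. Then $h$ maps $U$ into a half-plane, and
\[h\circ f=h+1.\]
Let $u=h\circ\varphi$. By Theorem \ref{thm-fatou}, $\mu(Z)=\lambda(\{u^*\in Z\})$ is a probability measure on $\C$ without atoms.

Remove from $\partial U$ the grand orbits of the points of $E(f)$ and of the exceptional points in Theorem \ref{thm-riemann}(b). Only countably many points are removed, so the remaining set $X$ has full measure. It is completely invariant under $f|_{\partial U}$.

\step{1}{A two-valued solution on $X$.} For $x\in X$, let $\ell(x)$ be the set of finite limits of $h$ along curves in $U$ landing at $x$. By Theorems \ref{thm-fatou} and \ref{thm-riemann}(a), these are exactly the finite values $u^*(\zeta)$ with $\varphi^*(\zeta)=x$. Hence $\#\ell(x)\le2$. Since $f$ sends a curve landing at $x$ to a curve landing at $f(x)$, we have $\ell(x)+1\subset\ell(f(x))$. So the sets $\ell(f^n(x))-n$ increase with $n\ge0$, and their union $S(x)$ satisfies
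\begin{equation}\label{eq-abel}
\#S(x)\le 2,\qquad S(f(x))=S(x)+1.
\end{equation}
For a Borel set $Z\subset\C$, define
\[A(Z)=\{x\in X\colon S(x)\cap Z\ne\emptyset\}=\bigcup_{n\ge0}f^{-n}\big(X\cap\varphi^*(\{u^*\in Z+n\})\big).\]
This is a Borel set, because $\varphi^*$ is at most two-to-one over $X$, and countable-to-one Borel maps send Borel sets to Borel sets \cite[Sect.~18.C]{Kechris}. The term $n=0$ shows that $\omega_U(A(Z))\ge\mu(Z)$.

\step{2}{Non-recurrence.} Let $Z$ be a large disk, so that $\omega_U(A(Z))$ is close to $1$. For $x\in X$, the finite set $S(f^n(x))=S(x)+n$ misses $Z$ for all large $n$. So no orbit visits $A(Z)$ infinitely often.

\step{3}{Non-ergodicity.} The projection of $\mu$ to $\C/\mathbb{Z}$ has no atoms. Hence, for any $k\geq3$, there are disjoint Borel sets $Z_1,\dots,Z_k$ with $Z_j+1=Z_j$ and $\mu(Z_j)>0$. By \eqref{eq-abel}, each $A(Z_j)$ is completely invariant, and no point lies in more than two of them. Their measures are thus positive and add up to at most $2$, so one of them lies in $(0,2/k]$.
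\end{proof}

\section{Conical points of the inner function. Proof of Theorem B}\label{sect-conical}

From now on $U$ is non-univalent, and $N$ is a crosscut neighbourhood of $\xi\in\J(g)$ with $\varphi(N)\cap P(f)=\emptyset$. We replace $\D$ by $\Hh$, with $p=\infty$, so that $\im g(z)\ge\im z$ by Wolff's lemma. As $\J(g)$ is perfect, a crosscut neighbourhood of one of its points is also a crosscut neighbourhood of infinitely many of its finite points. In particular we may take $\xi\in\R$. Fix a disk $D$ centred at $\xi$ with $2D^+\subset N$.

\subsection{Inverse branches}

If $V\subset\Omega(f)\smallsetminus P(f)$ is a simply connected domain, then $f^n$ maps each component of $f^{-n}(V)$ conformally onto $V$. This follows by induction from the forward invariance of $P(f)$. Taking $V=\varphi(2D^+)$, we see that $g^n$ maps each component of $g^{-n}(2D^+)$ conformally onto $2D^+$. We call the inverse maps {\em branches} of {\em order} $n\ge0$.

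A branch $G$ satisfies $0<\im G(z)\le\im z$. It therefore extends by reflection to a univalent map on $2D$, real on the real axis. These extensions take values in a fixed strip, so they form a normal family. A branch $L$ is {\em returning} if $L(\overline D)\subset D$. In that case $G\circ L$ agrees on $\overline D$ with a branch, for every branch $G$.

\begin{lemma}{\bf (Branches accumulate on $\J(g)$)}\label{lemma-branches}
Let $H$ be a branch and let $\zeta\in\J(g)\cap\R$. There are branches $G_k$ and integers $m_k\ge0$ such that $g^{m_k}\circ G_k=H$ on $2D^+$, and $G_k\to\zeta$ locally uniformly in $2D$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a disk centred at $\zeta$, and let $O\subset\Hh$ be open and non-empty. Then $g^m(\Delta^+)$ meets $O$ for some $m$. Otherwise, by Theorem \ref{thm-frostman}, all the $g^m$ would extend by reflection to $\Delta$. They would still omit $O$ and so be normal, contradicting $\zeta\in\J(g)$.

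Apply this to $O=H(K)$, where $K$ is a disk with $\overline K\subset D^+$. We get points $z_k\to\zeta$ and $a_k\in K$ with $g^{m_k}(z_k)=H(a_k)$. If $H$ has order $n$, let $G_k$ be the branch of order $m_k+n$ sending $a_k$ to $z_k$. Then $g^{m_k}\circ G_k$ and $H$ are inverse branches of $g^n$ that agree at $a_k$, so they coincide. Any limit function of $(G_k)$ has non-negative imaginary part on $2D^+$ and takes the real value $\zeta$ in $\overline K$. Hence it is constant.
\end{proof}

\begin{lemma}{\bf (Conical points)}\label{lemma-conical}
There is a compact set $\Lambda\subset D\cap\R$ of positive capacity with the following property. For each $\eta\in\Lambda$ there are returning branches $G_n$, of order at least $n$, such that $\eta\in G_n(D)$ and $G_n(z)\to\eta$ non-tangentially for every $z\in D^+$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma-branches}, with $H=\mathrm{id}$, at two different points of $\J(g)\cap D$. This gives returning branches $L_0,L_1$ with $|L_i'|\le1/2$ on $\overline D$ and $L_0(\overline D)\cap L_1(\overline D)=\emptyset$. For a sequence $(i_n)$ of zeros and ones, put $G_n=L_{i_1}\circ\dots\circ L_{i_n}$. The sets $G_n(\overline D)$ shrink to a real point $\eta$. Let $\Lambda$ be the Cantor set of all these points.

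The $L_i$ are bi-Lipschitz on $\overline D$. So there is $c\in(0,1)$ such that two points whose sequences first differ at the $n$-th place are at least $c^n$ apart. The fair coin-tossing measure on $\Lambda$ thus has logarithmic energy at most $\sum_n 2^{-n}n\log(1/c)<\infty$, and $\Lambda$ has positive capacity.

Fix $z\in D^+$. Koebe's distortion theorem in $2D$ and his one-quarter theorem in $D^+$ give
\[|G_n(z)-\eta|\le\operatorname{diam}G_n(\overline D)\le C|G_n'(z)|\le C'\im G_n(z),\]
with constants independent of $n$. Hence the convergence is non-tangential.
\end{proof}

\subsection{Proof of Theorem B}

Choose $\xi$ with finite points of $\J(g)$ on both sides of it. By Theorem \ref{thm-julia}, after shrinking $D$ there are real points $\theta_1,\theta_2\in\Theta$ with $\overline D\cap\R\subset(\theta_1,\theta_2)$. The semicircle $\sigma$ joining them divides $\Hh$ into a half-disk containing $D^+$ and a crosscut neighbourhood $M$ of $p$. The Jordan curve $\varphi(\sigma)\cup\{\infty\}$ separates $\varphi(D^+)$ from $\varphi(M)$, and misses $\partial U$. So no point of $\partial U$ lies in both $\overline{\varphi(D^+)}$ and $\overline{\varphi(M)}$.

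By Lemma \ref{lemma-conical} and Theorem \ref{thm-riemann}(c), $\varphi^*$ takes uncountably many finite values on $\Lambda$. Let $x=\varphi^*(\eta)$ be one of them, and let $k_n\geq n$ be the order of $G_n$. For small $t>0$ we have $\eta+it\in G_n(D^+)$, so $f^{k_n}(\varphi(\eta+it))\in\varphi(D^+)$. Letting $t\to0$ gives $f^{k_n}(x)\in\overline{\varphi(D^+)}\cap\partial U$. Thus $f^{k_n}(x)\notin\overline{\varphi(M)}$ for all $n$, and the accessible point $x$ is not in the Carath\'eodory set.\hfill$\square$

\section{Periodic points and prescribed orbits. Proof of Theorem C and Proposition D}

We keep the notation of Section \ref{sect-conical}, and now assume that $\overline{\varphi(N)}\cap P(f)=\emptyset$.

\begin{proof}[Proof of Theorem C]
The proof has four steps.

\step{1}{Choice of a disk.} The map $f$ has at most countably many periodic points. By Lemma \ref{lemma-conical} and Theorem \ref{thm-riemann}(c), there is $\eta\in\Lambda$ at which $\varphi$ has an angular limit $b\in\Omega(f)$ that is not periodic. Since $b\in\overline{\varphi(N)}$, we have $b\notin P(f)$. Let $B$ be any disk centred at $b$ with $2B\subset\Omega(f)\smallsetminus P(f)$. One component $T$ of $D^+\cap\varphi^{-1}(B)$ contains the tip of every Stolz angle at $\eta$. Put $Y=\varphi(T)$, a domain in $U\cap B$, and fix $z_0\in T$ and $w_0=\varphi(z_0)$.

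For a branch $G$ of order $n$, let $\widehat G$ be the inverse branch of $f^n$ on $2B$ that sends $w_0$ to $\varphi(G(z_0))$. Since $T$ is connected,
\[\widehat G\circ\varphi=\varphi\circ G\quad\text{on }T.\]
As $f^n\to\infty$ locally uniformly in $U$, some non-empty open subset of $U$ has a forward orbit disjoint from $2B$. All the maps $\widehat G$ omit this set, so they form a normal family.

\step{2}{Contractions of the disk.} We claim that, for every branch $H$, there are an inverse branch $F$ of an iterate of $f$ on $2B$ and an integer $m\ge0$ such that
\begin{equation}\label{eq-F}
F(\overline B)\subset B,\qquad |F'|\le\tfrac12\ \text{ on }\overline B,\qquad F(Y)\subset Y,\qquad f^m\circ F=\widehat H.
\end{equation}
Lemma \ref{lemma-branches}, with $\zeta=\xi$, gives a returning branch $L$ with $g^l\circ L=H$ for some $l$. Put $R_n=G_n\circ L$, where $G_n$ are the branches attached to $\eta$ by Lemma \ref{lemma-conical}. For each $z\in T$, the points $R_n(z)$ tend to $\eta$ non-tangentially. Hence $\widehat R_n\to b$ pointwise on $Y$ and, by normality, locally uniformly in $2B$.

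Fix $n$ so large that $R_n(z_0)\in T$ and $F=\widehat R_n$ has the first two properties in \eqref{eq-F}. Then $R_n(T)$ is a connected subset of $D^+\cap\varphi^{-1}(B)$ that meets $T$. So $R_n(T)\subset T$, that is, $F(Y)\subset Y$. Finally, if $m$ is $l$ plus the order of $G_n$, then $g^m\circ R_n=H$. Thus $f^m\circ F=\widehat H$ on $Y$, and therefore on $2B$.

\step{3}{Accessible points with a given itinerary.} Let $H_1,H_2,\dots$ be any branches, and take $F_k,m_k$ as in \eqref{eq-F} for $H_k$. For each $k\ge0$, the sets $F_{k+1}\circ\dots\circ F_j(\overline B)$ shrink to a point $x_k\in B$ as $j\to\infty$, and $x_k=F_{k+1}(x_{k+1})$. Join $w_0$ to $F_j(w_0)$ by a curve $\gamma_j\subset Y$. The curves
\[\gamma_1,\quad F_1(\gamma_2),\quad F_1\circ F_2(\gamma_3),\quad\dots\]
link up into a curve in $Y$. It lands at $x_0$, since its $(j+1)$-th piece lies in $F_1\circ\dots\circ F_j(\overline B)$. In the same way, $x_k\in\overline Y$ for every $k$.

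The orbit of $x_0$ passes through $x_1,x_2,\ldots\in B$, so it does not tend to $\infty$, and $x_0\notin U$. Hence $x_0$ is an accessible point of $\partial U$, and so are its iterates. On its way from $x_{k-1}$ to $x_k$, at a time $n_k\geq k-1$, the orbit visits
\begin{equation}\label{eq-visit}
f^{m_k}(x_{k-1})=\widehat H_k(x_k)\in\widehat H_k(\overline B)\cap\overline{\varphi(H_k(D^+))}.
\end{equation}
If all the $H_k$ are equal, we take all the $F_k$ equal. Then $x_0$ is an attracting fixed point of $F_1$, and so a repelling periodic point of $f$.

\step{4}{Choice of the itinerary.} By Lemma \ref{lemma-branches}, every crosscut neighbourhood of a point of $\J(g)$ contains $H(D^+)$ for some branch $H$.

For (a), take all $H_k=H$, where $H(D^+)\subset N'$. By \eqref{eq-visit}, the cycle of $x_0$ meets $\overline{\varphi(N')}$. Moreover $x_0\in B$, where $B$ is an arbitrarily small disk about the non-periodic point $b$. So we obtain infinitely many periodic points.

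For (b), take $H_k$ with $H_k(D^+)\subset N_k$, and let $x=x_0$. Its orbit accumulates in $\overline B\subset\Omega(f)$. If $f|_U$ has infinite degree, Theorem \ref{thm-frostman} gives a point of $D^+$ with infinitely many preimages under $g$. Hence there are infinitely many different branches $H_k'$ of order one. The sets $\widehat{H'_k}(\overline B)$ lie in different components of $f^{-1}(2B)$. They cannot accumulate at a point of $\Omega(f)$, since such a point would itself lie in one of these open components. So they accumulate only on $E(f)$, and by \eqref{eq-visit} the itinerary $H_1,H_1',H_2,H_2',\dots$ yields a bungee point.
\end{proof}

\begin{proof}[Proof of Proposition D]
Let $y\in\J_U$, and fix a disk $K$ with $\overline K\subset Y$. There are points of $U$ tending to $y$ whose orbits meet $K$. They have the form $\widehat H_k(a_k)$, with $a_k\in K$ and $H_k$ a branch. The maps $\widehat H_k$ omit $y$ on $Y$, while each of their limit functions takes the value $y$ in $\overline K$. By Hurwitz's theorem, $\widehat H_k\to y$ uniformly on $\overline B$.

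Thus every open set that meets $\J_U$ contains $\widehat H(\overline B)$ for some branch $H$. By Step (3), it contains an accessible periodic point. Next, list the members of a countable basis that meet $\J_U$, each infinitely often. Step (3), applied to the corresponding branches, gives an orbit that accumulates on all of $\J_U$.

Finally, let $V$ be a neighbourhood of $y\in\partial U$, and let $O\subset U$ be open and non-empty. As $y$ is in the Julia set of $f$, some point of $V$ is mapped into $O$ by an iterate. This point lies in $U$ if $U$ is completely invariant. If instead $\J(g)=\partial\D$ and $\varphi$ extends continuously, then $V\cap U$ contains $\varphi(\Delta^+)$ for a disk $\Delta$ centred at a point of $\J(g)$, and the first paragraph of the proof of Lemma \ref{lemma-branches} applies. In both cases $y\in\J_U$.
\end{proof}

\begin{obs}\label{rem-gap}
The proof of Theorem D in the first arXiv version of \cite{Jove} rests on its Claim 5.3. This asserts that $\varphi$ maps Stolz angles of a fixed size, based at a dense subset of some arc, into a bounded set. Then $\varphi$ would be bounded near the interior points of that arc. By Theorem \ref{thm-julia}, this is impossible when $f$ is entire and $\J(g)=\partial\D$. Theorem C establishes parts (a) and (b) without the claim. Part (c) would follow from Proposition D if its hypotheses implied $\J_U=\partial U$. We do not know whether they do.
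\end{obs}

{\footnotesize
\begin{thebibliography}{BFJK19}
\bibitem[Aar78]{Aaronson} J. Aaronson, {\em Ergodic theory for inner functions of the upper half plane}, Ann. Inst. H. Poincar\'e Sect. B {\bf 14} (1978), 233--253.
\bibitem[BD99]{BD} I. N. Baker and P. Dom\'inguez, {\em Boundaries of unbounded Fatou components of entire functions}, Ann. Acad. Sci. Fenn. Math. {\bf 24} (1999), 437--464.
\bibitem[BDH01]{BDH} I. N. Baker, P. Dom\'inguez and M. E. Herring, {\em Dynamics of functions meromorphic outside a small set}, Ergodic Theory Dynam. Systems {\bf 21} (2001), 647--672.
\bibitem[BFJK19]{BFJK} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska, {\em Escaping points in the boundaries of Baker domains}, J. Anal. Math. {\bf 137} (2019), 679--706.
\bibitem[Bar08]{Bargmann} D. Bargmann, {\em Iteration of inner functions and boundaries of components of the Fatou set}, in Transcendental Dynamics and Complex Analysis, Cambridge Univ. Press, 2008, 1--36.
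\bibitem[Cow81]{Cowen} C. C. Cowen, {\em Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. {\bf 265} (1981), 69--95.
\bibitem[DM91]{DM} C. I. Doering and R. Ma\~n\'e, {\em The dynamics of inner functions}, Ensaios Matem\'aticos {\bf 3}, 1991.
\bibitem[Fer23]{Ferreira} G. R. Ferreira, {\em A note on forward iteration of inner functions}, Bull. Lond. Math. Soc. {\bf 55} (2023).
\bibitem[Gar07]{Garnett} J. B. Garnett, {\em Bounded Analytic Functions}, revised first edition, Springer, 2007.
\bibitem[Jov24]{Jove} A. Jov\'e, {\em Boundaries of hyperbolic and simply parabolic Baker domains}, arXiv:2410.19726 (2024).
\bibitem[Kec95]{Kechris} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[Pom92]{Pom} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[PZ94]{PZ} F. Przytycki and A. Zdunik, {\em Density of periodic sources in the boundary of a basin of attraction for iteration of holomorphic maps: geometric coding trees technique}, Fund. Math. {\bf 145} (1994), 65--77.
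\bibitem[RS18]{RS} P. J. Rippon and G. M. Stallard, {\em Boundaries of univalent Baker domains}, J. Anal. Math. {\bf 134} (2018), 801--810.
\bibitem[Sta94]{Stallard} G. M. Stallard, {\em The Hausdorff dimension of Julia sets of meromorphic functions}, J. London Math. Soc. (2) {\bf 49} (1994), 281--295.
\end{thebibliography}}

\end{document}
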